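\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\SetEndCharOfAlgoLine{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sse}{\subseteq}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\conv}{\operatorname{conv}}
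\newcommand{\smax}{\bar s}

\title{Combinatorial Optimization using\\ Subquadratically Many Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family $\cF$ of subsets of an $n$-element ground set is known, the real weights of the elements are hidden, and an oracle compares the weights of any two members of $\cF$. Cohen-Addad et al.\ (STOC 2026) showed that a lightest member can always be found with $O(n\log^2 n\log|\cF|)=\tO(n^2)$ comparisons. Their method spends about $n$ comparisons to halve the number of candidates, and there can be $2^n$ candidates. This leaves a basic question:
\begin{quote}
Are quadratically many comparisons needed for some family and some weights?
\end{quote}
We show that for bounded-error algorithms they are not: $\tO(n^{9/5})$ comparisons find an exact optimum with high probability, for every family and arbitrary real weights. The proof has two main parts.
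\begin{enumerate}[noitemsep,topsep=2pt]
\item We sort any number of feasible sets approximately, using a near-linear number of comparisons. The cost drops further when most directions are known to have small weight.
\item We show that when every comparison is nearly predictable, the feasible sets can be partitioned into classes of low total entropy, so that an approximate sort reveals information about the class of the optimum.
\end{enumerate}
Whether $\tO(n)$ comparisons suffice remains open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\cF\sse 2^U$ be a nonempty family of feasible sets on a ground set of size $n$, and let $w^*:U\to\RR$ be unknown. We want a set $S\in\cF$ minimizing $w^*(S)=\sum_{e\in S}w^*_e$. In the model of Cohen-Addad et al.~\cite{CDG26}, a query names two feasible sets $S,T$, and the answer is the sign of $w^*(S)-w^*(T)$. Only queries are counted.

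The main theorem of \cite{CDG26} is that $O(n\log^2 n\cdot\log|\cF|)$ queries suffice for every family. The algorithm sorts a sample of $\tO(n)$ candidates, uses linearity to eliminate half of the others, and repeats. Families such as the independent sets of a graph or the solutions of a set cover instance can have $2^{\Omega(n)}$ members, and for them the bound is quadratic. The method gives no way to make a round cheaper using what was learned in earlier rounds. So we ask:
\begin{quote}
\emph{Can we optimize over every set family, with unrestricted real weights, using $n^{2-\Omega(1)}$ comparisons?}
\end{quote}

\subsection{Our Results}

\subsubsection{Query Complexity}

The answer is yes. Throughout, $\tO(\cdot)$ hides factors polylogarithmic in $n$.

\begin{theorem}[Subquadratic Boolean Linear Optimization]
\label{thm:main}
For every nonempty $\cF\sse 2^U$ with $|U|=n$ and every $\gamma\in(0,1/2)$, there is a randomized algorithm that makes at most $\tO(n^{9/5})\cdot\log(1/\gamma)$ comparison queries and, for every $w^*:U\to\RR$, returns a minimum-weight member of $\cF$ with probability at least $1-\gamma$.
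\end{theorem}

To our knowledge this is the first bound of the form $n^{2-\Omega(1)}$ with no restriction on the family or the weights. It improves on \cite[Theorem~1.1]{CDG26} by a polynomial factor whenever $\log|\cF|\ge n^{4/5+\Omega(1)}$. A linear function of an integer vector is also a linear function of its binary digits, so the theorem extends to the hypergrids considered in \cite{CDG26}.

\begin{cor}[Hypergrids]
For any nonempty subset of $\{0,\dots,2^b-1\}^d$, a minimizer of an unknown linear function can be found with probability $2/3$ using $\tO((db)^{9/5})$ comparisons, where $n=db$.
\end{cor}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcc}
\toprule
\textbf{Problem} & \textbf{Past Work} \cite{CDG26} & \textbf{Our Results}\\
\midrule
Any family on $n$ elements & $\tO(n^2)$ & $\tO(n^{9/5})$\\
Any set of points with $d$ coordinates of $b$ bits & $\tO((db)^2)$ & $\tO((db)^{9/5})$\\
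\bottomrule
\end{tabular}
\caption{Worst-case comparison complexity for arbitrary real weights. The earlier algorithms never err; ours have bounded error.}
\end{table}

The natural target is $\tO(n)$, which would match the $\Omega(n)$ comparisons needed for the family of singletons. We neither reach this bound nor rule it out, and we have no evidence that $9/5$ is the true exponent. We also do not obtain a zero-error algorithm. Our strategy comes from the minimax theorem, and we make no claim about its running time.

\subsubsection{Approximate Sorting}

The \emph{slack} of a feasible set is its weight minus the optimal weight. Our first tool (Theorem~\ref{thm:sort}) orders any collection of feasible sets by slack using $\tO(n)$ comparisons. The error is a factor of $3$ plus an inverse polynomial fraction of the largest slack in the collection.

We measure collections by a notion of \emph{rank} that never exceeds $O(n\log n)$. If a subcollection has negligible slack and accounts for all but $r$ of the rank, the cost of sorting is only $\tO(r)$. This lets us strip away sets of large slack at a cost of $\tO(r)$ per unit of rank removed (Lemma~\ref{lem:descent}).

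\subsubsection{Progress without Informative Comparisons}

Suppose the weights are drawn from a known prior. All the slacks together can be described, up to a small relative error, by $O(n\log n)$ bits. Hence we can afford every comparison that goes each way, with some margin, with probability about $\delta$: we expect to make only $\tO(n/\delta)$ of these.

When no such comparison exists, one order of the feasible sets predicts each comparison well. The optimum can still lie anywhere in this order, as a rare exception to it. We partition the feasible sets into classes, trading the entropy of the partition against the ranks of the classes. In an optimal partition, each class is unlikely to contain an exception (Lemma~\ref{lem:ladder}). Locating the exceptions by an approximate sort therefore gives information about the class of the optimum. There is little such information to be had, so this cannot happen often.

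An approximate sort sees only the largest scale of slacks. We therefore look for exceptions among the last $\rho$ fraction of the predicted order, and first strip away all larger scales. After discarding a small amount of probability, this costs $\tO(\rho n)$ per unit of rank. The total number of comparisons is
\[
\tO\big(n/\delta+\delta n^2/\rho^3+\rho n^2\big),
\]
and we take $\delta\approx n^{-4/5}$ and $\rho\approx n^{-1/5}$.

\paragraph{Organization.}
Section~\ref{sec:slack} introduces slack functions and rank. Section~\ref{sec:sort} develops approximate sorting, and Section~\ref{sec:priors} studies priors with no informative comparison. Section~\ref{sec:alg} combines the two and proves Theorem~\ref{thm:main}. The appendix contains the proofs of the supporting lemmas.

\subsection{Related Work}

The closest work is \cite{CDG26}. Its sieve adapts the inference dimension method of Kane, Lovett, Moran and Zhang~\cite{KLMZ17}, which also underlies the decision trees of \cite{KLM19}. Our Lemma~\ref{lem:anchor} is a two-sided, approximate version of their pigeonhole and sampling argument.

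\textbf{Other Query Problems:}
Fox and Woodruff~\cite{FW26} minimize symmetric submodular functions, including weighted cut functions on a vertex set $V$, in polynomial time with $O(|V|^3)$ comparisons. They also prove an $\Omega(|V|\log|V|)$ lower bound for cuts. Near-optimal randomized decision trees for point location are known when arbitrary linear queries are allowed~\cite{HKLM20}, but such queries are not available here. Choosing comparisons to split the remaining possibilities is a classical idea; see Fredman~\cite{Fredman76}.

\textbf{Borrowed Techniques:}
Lemma~\ref{lem:labels} extends to chains of faces the volume argument that bounds the number of facets of a $0/1$ polytope (see \cite{Ziegler00}). Lemma~\ref{lem:slice} is a center-of-gravity method based on Gr\"unbaum's inequality~\cite{Grunbaum60}. Lemma~\ref{lem:order} uses Landau's argument for kings in tournaments~\cite{Landau53}, and Lemma~\ref{lem:cells} uses the binary search test for monotonicity of \cite{EKKRV00}. Our trimming step is a rank version of outlier removal~\cite{DV04}. Dissociated sets are a standard notion in additive combinatorics~\cite{TV06}.

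\section{Slack Functions and Rank}
\label{sec:slack}

We assume that $n$ exceeds a large constant, adding unused elements if necessary. Logarithms and entropies are in base $2$. We identify $\cF$ with the point set
\[
\cP=\{(\mathbf 1_S,1):S\in\cF\}\sse\{0,1\}^{n+1}.
\]

\subsection{Slack Functions}

The \emph{slack function} of a weight vector $w$ is $s(\mathbf 1_S,1)=w(S)-\min_{T\in\cF}w(T)$. Because of the last coordinate, it is the restriction of a linear function on $\RR^{n+1}$, which we also call $s$. It is nonnegative on $\cP$, its zeros in $\cP$ are the optimal points, and a query compares $s(x)$ with $s(y)$. For $Z\sse\cP$ write $\smax(Z)=\max_{x\in Z}s(x)$, with $\smax(\emptyset)=0$.

Let $\cS$ be the finite set of slack functions of integer weight vectors with entries in $[-n!,n!]$. The next two lemmas are proved in Appendix~\ref{app:slack}. The first is standard.

\begin{lemma}
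\label{lem:round}
Every real weight vector answers all queries in the same way as some member of $\cS$.
\end{lemma}

\begin{lemma}[Short Labels]
\label{lem:labels}
For every $\eps_0\in(0,1)$ there is a map $h$ on $\cS$, taking at most $(n/\eps_0)^{O(n)}$ values, such that $h(s)=h(s')$ implies $s(x)\le(1+\eps_0)s'(x)$ for all $x\in\cP$.
\end{lemma}

\subsection{The Rank of a Point Set}

A \emph{signed sum} of a set of vectors is a linear combination with coefficients in $\{0,\pm1\}$.

\begin{defn}
A set of vectors is \emph{dissociated} if no nontrivial signed sum of it vanishes. The \emph{rank} $\rk(Z)$ of a finite set $Z$ is the largest size of a dissociated subset of $Z$.
\end{defn}

Let $k$ be the least positive integer with $2^k>(2k+1)^{n+1}$, so that $k=\Theta(n\log n)$. The subset sums of a dissociated set are distinct. Hence every subset of $\{0,\pm1\}^{n+1}$ has rank less than $k$.

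\begin{obs}
\label{obs:span}
If $D$ is an inclusion-maximal dissociated subset of $Z$, then every element of $Z$ is a signed sum of $D$. Consequently, if $Y\sse Z\sse\cP$ and $\rk(Y)=\rk(Z)$, then $\smax(Z)\le k\,\smax(Y)$.
\end{obs}

For the second statement, note that a largest dissociated subset of $Y$ is maximal in $Z$.

\section{Approximate Sorting}
\label{sec:sort}

In this section $s$ is an arbitrary fixed slack function. All guarantees hold with certainty; only the number of comparisons is random. We write $\unlhd$ for the total orders that our procedures compute.

\subsection{Two Primitives}

Both primitives work with short coordinates $\lambda(x)\in\{0,\pm1\}^r$, where $1\le r\le k$. Their proofs are in Appendix~\ref{app:sort}. The first one sorts most of a distribution.

\begin{lemma}[Anchoring]
\label{lem:anchor}
Let $Z\sse\cP$ and $\lambda:Z\to\{0,\pm1\}^r$. Let $\pi$ be a distribution on $Z$, and let $n^{-O(1)}\le\gamma<1$. With $\tO(r)$ expected comparisons we can find a set $Z'\sse Z$ with $\pi(Z')\ge1-\gamma$, and an order $\unlhd$ on $Z'$, with the following property. If some $\theta\in\RR^r$ satisfies $|s(x)-\ip{\theta,\lambda(x)}|\le\xi$ for all $x\in Z$, then
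\[
x\unlhd y\implies s(x)\le3s(y)+O(k\log k)\,\xi .
\]
\end{lemma}

The second one cuts each set of a chain into few slices, each thin at the scale of its own set.

\begin{lemma}[Slicing]
\label{lem:slice}
Let $Z_1\sse\dots\sse Z_t\sse\cP$, let $\lambda:Z_t\to\{0,\pm1\}^r$, and let $\eta\in(0,1/2)$. With $O(r\log(r/\eta))$ comparisons in total we can partition each $Z_i$ into at most $2r/\eta+2$ slices, so that the following holds for every $i$. If $\tau>0$ and $\theta\in[-1,1]^r$ satisfy $|s(x)/\tau-\ip{\theta,\lambda(x)}|\le\eta$ for all $x\in Z_i$, then $|s(x)-s(y)|\le33r\eta\tau$ for all $x,y$ in the same slice of $Z_i$.
\end{lemma}

\subsection{Sorting Relative to a Base Set}

\begin{theorem}[Approximate Sorting]
\label{thm:sort}
Let $Y\sse Z_1\sse\dots\sse Z_t\sse\cP$ with $t\le k$, where the \emph{base} $Y$ may be empty. Let $r=\max\{1,\rk(Z_t)-\rk(Y)\}$. With $\tO(r)$ expected comparisons we can find an order $\unlhd_i$ on each $Z_i$ such that
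\begin{equation}
\label{eq:sort}
x\unlhd_i y\implies s(x)\le3s(y)+k^{-6}\smax(Z_i)+k^3\smax(Y).
\end{equation}
\end{theorem}

\begin{proof}
Take a largest dissociated subset $D$ of $Y$. Extend it to a maximal dissociated subset of $Z_1$, then of $Z_2$, and so on. At most $r$ points $b_1,b_2,\dots$ are added. By Observation~\ref{obs:span}, every $x\in Z_t$ can be written as
\[
x=\sum_j\lambda_j(x)\,b_j+(\text{a signed sum of }D),\qquad\lambda(x)\in\{0,\pm1\}^r,
\]
where a point of $Z_i$ uses only points $b_j\in Z_i$, and unused coordinates of $\lambda$ are zero. Thus $|s(x)-\sum_j\lambda_j(x)s(b_j)|\le\xi:=k\,\smax(Y)$.

Apply Lemma~\ref{lem:slice} with $\eta=k^{-8}$. If $\smax(Z_i)>0$, its hypothesis holds for $Z_i$ with $\tau=\smax(Z_i)+\xi/\eta$, taking $\theta_j=s(b_j)/\tau$ for $b_j\in Z_i$ and $\theta_j=0$ otherwise. So $s$ varies on each slice of $Z_i$ by at most
\[
\omega_i:=33k\,(k^{-8}\smax(Z_i)+\xi).
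\]
This is also true if $\smax(Z_i)=0$.

Choose a representative from every slice of every $Z_i$. There are polynomially many of these. Apply Lemma~\ref{lem:anchor} to their uniform distribution, with $\gamma$ small enough that all of them get ordered. Now order $Z_i$ by the representatives of its slices, breaking ties arbitrarily. If $x\unlhd_i y$, then $s(x)\le3s(y)+4\omega_i+O(k\log k)\xi$. This gives \eqref{eq:sort} since $k$ is large.
\end{proof}

\subsection{Descending to the Scale of a Pivot}

Given a set $X$ of candidates and a pivot $v$, we want to remove all candidates whose slack is far larger than $s(v)$. Sorting with a base $Y$ at the scale of $v$ is cheap, but it becomes unreliable once the remaining candidates are also near this scale. Algorithm~\ref{alg:descent} therefore removes points tentatively. It checks each batch of removals by one sort with empty base.

\begin{algorithm}[ht]
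\caption{$\textsc{Descend}(X,Y,v)$}
\label{alg:descent}
\While{$\rk(X)>\rk(Y)$}{
$X_0\gets X$ and $t\gets0$\;
\While{$t<\lceil k/r\rceil$ and $\rk(X_t)>\rk(Y)$}{
order $X_t$ by Theorem~\ref{thm:sort} with base $Y$\;
let $z$ be the first point with $\rk(Y\cup\{x:x\unlhd z\})=\rk(X_t)$\;
$X_{t+1}\gets Y\cup\{x:x\lhd z\}$ and $t\gets t+1$\;
}
order the chain $X_{t-1}\sse\dots\sse X_0$ by Theorem~\ref{thm:sort} with empty base\;
for each $i<t$, let $u_i$ be the first point of $X_i\setminus X_{i+1}$ in this new order of $X_i$, and compare $u_i$ with $v$\;
\lIf{$s(u_i)\le s(v)$ for some $i$}{\Return $X_i$ for the least such $i$}
$X\gets X_t$\;
}
\Return $X$\;
\end{algorithm}

\begin{lemma}[Descent]
\label{lem:descent}
Let $v\in Y\sse X\sse\cP$ with $\smax(Y)\le3s(v)$, and let $r=\max\{1,\rk(X)-\rk(Y)\}$. Algorithm~\ref{alg:descent} returns a set $X'\sse X$ that contains every optimal point of $X$ and satisfies $\smax(X')\le5k^4s(v)$. Its expected number of comparisons is $\tO\big(k+r\cdot\EE[\rk(X)-\rk(X')]\big)$.
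\end{lemma}

\begin{proof}
The choice of $z$ gives $\rk(X_{i+1})<\rk(X_i)$. So every outer iteration except the last lowers the rank by at least $k/r$. Each outer iteration makes $\tO(k)$ expected comparisons, which proves the cost bound.

Fix $y\in X_i\setminus X_{i+1}$, and consider the order that was used to define $X_{i+1}$. In this order $z\unlhd y$. By \eqref{eq:sort} and the bound on $\smax(Y)$, every point of $Y\cup\{x:x\unlhd z\}$ has slack at most $3s(y)+k^{-6}\smax(X_i)+3k^3s(v)$. This set has the same rank as $X_i$. Applying Observation~\ref{obs:span} and rearranging,
\begin{equation}
\label{eq:peel}
\smax(X_i)\le4k\,s(y)+4k^4s(v)\qquad\text{for all }y\in X_i\setminus X_{i+1}.
\end{equation}

Suppose $X_i\setminus X_{i+1}$ contains an optimal point $y$. Then $\smax(X_i)\le4k^4s(v)$ by \eqref{eq:peel}. The point $u_i$ comes no later than $y$ in the order with empty base, so $s(u_i)\le k^{-6}\smax(X_i)\le s(v)$. The algorithm then returns a superset of $X_i$. Hence no optimal point is lost.

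If the algorithm returns $X_i$ because $s(u_i)\le s(v)$, then \eqref{eq:peel} with $y=u_i$ gives $\smax(X_i)\le5k^4s(v)$. Otherwise it returns a superset $X'$ of $Y$ with the same rank, and $\smax(X')\le3k\,s(v)$.
\end{proof}

\section{Priors with No Informative Comparison}
\label{sec:priors}

We now fix the parameters
\[
\rho=k^{-1/5},\qquad\delta=\rho^4,\qquad\eps=k^{-4},\qquad Q=\frac{c\,\rho^2}{\delta\log^2k},
\]
where $c>0$ is a small absolute constant. Note that $Q\ge1$ for large $n$. Let $h$ be the labeling of Lemma~\ref{lem:labels} for the $\eps_0$ with $(1+\eps_0)^4=1+\eps$.

In this section $s$ is drawn from a prior $\mu$ on $\cS$. Let $x^*$ be the lexicographically first optimal point of $s$, and let $\nu$ be the distribution of $x^*$.

\subsection{Balanced Pairs and the Predicted Order}

\begin{defn}
Two points $x,y\in\cP$ form a \emph{balanced pair} if each of the events $s(x)>(1+\eps_0)^2s(y)$ and $s(y)>(1+\eps_0)^2s(x)$ has probability at least $\delta/2$. We say that $s$ \emph{respects} the ordered pair $(x,y)$ if $s(x)\le(1+\eps)s(y)$.
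\end{defn}

\begin{lemma}
\label{lem:order}
\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item The answer to the comparison of a balanced pair has mutual information at least $\delta/2$ with $h(s)$.
\item If no pair is balanced, there is a total order $\preceq$ on $\cP$ such that for all $x\preceq y$, the pair $(x,y)$ is respected with probability at least $1-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By symmetry, assume that the answer $s(x)>s(y)$ has probability at most $1/2$. If $s(x)>(1+\eps_0)^2s(y)$, then every $s'$ with the same label as $s$ has $s'(x)>s'(y)$. So with probability at least $\delta/2$, the label forces this answer. For each such label, the conditional law of the answer has relative entropy at least $1$ from its unconditional law.

(ii) Write $x\to y$ if $\Pr[s(x)>(1+\eps_0)^2s(y)]<\delta/2$. This relation is reflexive, and holds in at least one direction for every pair. Sort the points by nonincreasing number of out-neighbors. We claim that if $x\preceq y$, then $x\to z\to y$ for some $z$. Otherwise $x\not\to y$, and every out-neighbor of $x$ is an out-neighbor of $y$. Since also $y\to y$, the point $y$ would have more out-neighbors than $x$. A union bound over the two steps finishes the proof.
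\end{proof}

\subsection{The Potential Function}

For a partition $\cA$ of $\cP$ into \emph{classes}, let $\cA(x)$ be the class containing $x$. Write $C-C$ for the set of differences of points of $C$. Define
\begin{equation}
\label{eq:potential}
\Phi(\nu)=\min_{\cA}\ \sum_{C\in\cA}\nu(C)\Big(\log\frac1{\nu(C)}+\frac{\rk(C-C)}{Q}\Big),
\end{equation}
where classes of mass zero contribute nothing. The trivial partition shows that $0\le\Phi(\nu)\le k/Q$.

\begin{obs}
\label{obs:concave}
Let $\cA$ attain the minimum in \eqref{eq:potential}. For any random variable $\Pi$, let $\nu_\Pi$ be the law of $x^*$ given $\Pi$. Then $\EE\,\Phi(\nu_\Pi)\le\Phi(\nu)-I(\cA(x^*);\Pi)$.
\end{obs}

Indeed, use the same partition $\cA$ for every $\nu_\Pi$. The rank term keeps its expectation, and the entropy term becomes a conditional entropy.

\subsection{Few Classes Contain an Exception}

For the rest of this section, assume that no pair is balanced, and let $\preceq$ be the order from Lemma~\ref{lem:order}. A typical $s$ is nearly monotone along $\preceq$, so it is nearly constant on most short intervals. The following lemma, proved in Appendix~\ref{app:cells}, makes this precise.

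\begin{lemma}[Cells]
\label{lem:cells}
Let $z\in\cP$, and let $\pi$ be a distribution on a set $Z\sse\{x:x\preceq z\}$. There is a partition of $Z$ into at most $2k^3+1$ cells, and a set $O_s\sse Z$ of outliers for each $s$, such that:
\begin{enumerate}[label=(\roman*),nosep]
\item $\EE_s\,\pi(O_s)=O(\delta\log k)$;
\item if $x,y\notin O_s$ lie in the same cell, then $|s(x)-s(y)|\le s(z)/(10k)$.
\end{enumerate}
\end{lemma}

The next lemma is the core of the proof. If a class often contains an exception to the predicted order, these exceptions give many independent directions in the class. All of these directions can be removed by a refinement of small entropy.

\begin{lemma}[Exceptions]
\label{lem:ladder}
Let $C$ be a class with $\nu(C)>0$ in a partition attaining \eqref{eq:potential}. Let $z\in C$ be such that $Z=\{x\in C:x\preceq z\}$ has $\nu(Z)\ge\nu(C)/2$. Then
\[
\beta:=\Pr\big[\text{some $x\in C$ with $x\succeq z$ has }s(x)<s(z)/4\big]=O(Q\delta\log^2k).
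\]
\end{lemma}

\begin{proof}
Let $N=\lfloor\beta/(4\delta)\rfloor$, and note that $N\le k$. We must show that $N=O(Q\log^2k)$, so assume $N\ge2$. Apply Lemma~\ref{lem:cells} with $\pi$ equal to $\nu$ conditioned on $Z$. By Markov's inequality, the event in the statement contains a set $\cB$ of slack functions with $\mu(\cB)\ge\beta/2$ and
\begin{equation}
\label{eq:outliers}
\pi(O_s)=O(\delta\log k/\beta)=O(\log k/N)\qquad\text{for all }s\in\cB.
\end{equation}
For each $s\in\cB$, fix a witness $x\in C$ with $x\succeq z$ and $s(x)<s(z)/4$. In particular $s(z)>0$.

\medskip\noindent\textbf{Step 1: a sequence of exceptions.}
For $i=1,\dots,N$, choose the function $s_i\in\cB$ whose witness $x_i$ is earliest in $\preceq$. Then delete from $\cB$ every function that fails to respect $(z,x_i)$ or, if $i\ge2$, fails to respect $(x_{i-1},x_i)$. Since $\cB$ only shrinks, we have $z\preceq x_1\preceq x_2\preceq\cdots$. So each step deletes mass at most $2\delta$, and all $N$ choices are possible.

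For $i\ge2$, put $u_i=x_i-x_{i-1}\in C-C$ and $\sigma_i=s_i(x_{i-1})$. Since $s_i$ survived the earlier deletions, $\sigma_i\ge s_i(z)/(1+\eps)>0$. For the same reason, the sequence $s_i(x_1),\dots,s_i(x_{i-1})$ is bounded by $(1+\eps)^N\sigma_i\le2\sigma_i$, and it decreases by at most $2\eps\sigma_i$ in each step. Its net increase is at most $\sigma_i$. Therefore
\[
|s_i(u_i)|\ge\sigma_i-\frac{s_i(z)}4\ge\frac{\sigma_i}2,
\qquad
\sum_{2\le j<i}|s_i(u_j)|\le\sigma_i+4N\eps\sigma_i\le2\sigma_i .
\]

Mark each index in $\{2,\dots,N\}$ independently with probability $1/16$. Let $J$ consist of the marked $i$ for which the sum of $|s_i(u_j)|$ over marked $j<i$ is at most $\sigma_i/4$. By Markov's inequality, each $i$ belongs to $J$ with probability at least $1/32$. Fix an outcome with $|J|\ge(N-1)/32$. If $u$ is a nontrivial signed sum of $(u_j)_{j\in J}$ whose largest index is $i$, then
\begin{equation}
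\label{eq:ladder}
|s_i(u)|\ge\sigma_i/4\ge s_i(z)/5 .
\end{equation}

\medskip\noindent\textbf{Step 2: a refinement of small entropy.}
For $x\in Z$, define its \emph{pattern} $R(x)=\{i\in J:x\in O_{s_i}\}$. By \eqref{eq:outliers}, $\EE_\pi|R(x)|=O(\log k)$. Refine $C$ as follows: $C\setminus Z$ becomes one class, and $Z$ is split according to cell and pattern. A pattern is described by its size and a list of its elements. So the entropy term of \eqref{eq:potential} grows by at most
\[
\nu(C)\Big(1+\log(2k^3+1)+\log(N+1)+\EE_\pi|R(x)|\cdot\log N\Big)=\nu(C)\cdot O(\log^2k).
\]

\medskip\noindent\textbf{Step 3: the ranks drop.}
Let $C'\sse Z$ be a new class with pattern $R$, and let $D$ be a largest dissociated subset of $C'-C'$. We claim that no nontrivial signed sum of $D$ together with $(u_i)_{i\in J\setminus R}$ vanishes. Such a sum would have to involve some $u_i$; take the largest such $i$. No point of $C'$ is an outlier for $s_i$. So by Lemma~\ref{lem:cells}, the terms from $D$ contribute at most $|D|\,s_i(z)/(10k)\le s_i(z)/10$ in absolute value under $s_i$. By \eqref{eq:ladder} they cannot cancel the other terms. This proves the claim, and hence
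\[
\rk(C'-C')\le\rk(C-C)-|J|+|R| .
\]
The rank for $C\setminus Z$ does not increase. Thus the rank term of \eqref{eq:potential} drops by at least $\frac{\nu(C)}{2Q}\big(|J|-\EE_\pi|R(x)|\big)$. The original partition was optimal, so this is at most the increase in Step~2. It follows that $|J|=O(Q\log^2k)$, and the same bound holds for $N$.
\end{proof}

\section{Linear Optimization with $\tO(n^{9/5})$ Comparisons}
\label{sec:alg}

\subsection{The Algorithm}

We first give an algorithm for a known prior on $\cS$. It maintains a set $X$ of candidates, and from time to time it \emph{proposes} a point. We call the run \emph{live} as long as $x^*\in X$ and no proposed point is optimal.

The algorithm cannot tell whether the run is live, and it always assumes so. That is, at the start of each iteration, $\mu$ denotes the prior conditioned on all answers so far and on the run being live, and $\nu$ is the corresponding law of $x^*$. In particular $\nu(X)=1$. If the conditioning event has probability zero, the algorithm stops.

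\begin{algorithm}[ht]
\caption{Optimization against a Prior}
\label{alg:main}
$X\gets\cP$\;
\While{true}{
\uIf{some $x\in\cP$ has $\Pr_\mu[s(x)=0]\ge\delta$}{propose $x$\;}
\uElseIf{some $Y\sse X$ has $\rk(X)-\rk(Y)>10k\cdot\nu(X\setminus Y)$}{\emph{trim}: $X\gets Y$\;}
\uElseIf{some pair is balanced}{compare this pair\;}
\Else{
(a) get $Z'$ and $\unlhd$ from Lemma~\ref{lem:anchor} with $Z=X$, $\lambda(x)=x$, $\pi=\nu$, $\gamma=\rho$; let $v$ be the last point with $\nu\{x\in Z':v\unlhd x\}>3\rho$, and let $Y=\{x\in Z':x\unlhd v\}$\;
(b) $X\gets\textsc{Descend}(X,Y,v)$\;
(c) order $X$ by Theorem~\ref{thm:sort} with empty base\;
}
}
\end{algorithm}

We call steps (a)--(c) of Algorithm~\ref{alg:main} a \emph{phase}. Step (c) affects the rest of the run through the conditioning on its answers.

In step (a), Lemma~\ref{lem:anchor} applies with $\xi=0$. So $\smax(Y)\le3s(v)$, as Lemma~\ref{lem:descent} requires. Also $\nu(X\setminus Y)\le4\rho$. Since no trimming was possible, the call in step (b) has
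\begin{equation}
\label{eq:codim}
\rk(X)-\rk(Y)\le40\rho k .
\end{equation}

\subsection{The Progress of a Phase}

\begin{lemma}[Progress Lemma]
\label{lem:phase}
A phase decreases $\Phi$ by at least $\rho/2$ in expectation.
\end{lemma}

\begin{proof}
Let $\mu$, $\nu$ and $\preceq$ refer to the start of the phase, and let $\cA$ attain $\Phi(\nu)$. Let $\Pi$ be the transcript of the phase, including its random choices. By Lemma~\ref{lem:descent} the run stays live during the phase. By Observation~\ref{obs:concave}, it suffices to show that $I(\cA(x^*);\Pi)\ge\rho/2$. We do this by extracting from $\Pi$ a list of classes that contains $\cA(x^*)$ unusually often.

Let $z$ be the last point with $\nu\{x:x\succeq z\}\ge\rho$, and let
\[
T=\Big\{x\succeq z:\ \nu\{y\in\cA(x):y\preceq x\}\ge\tfrac12\nu(\cA(x))\Big\}.
\]
Within a class $C$, each of the two conditions defines a final segment of $\preceq$, and the second segment has mass at least $\nu(C)/2$. Their intersection is the smaller of the two, so it has at least half the mass of the first. Hence $\nu(T)\ge\rho/2$.

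Call a class \emph{exceptional} for $s$ if it contains a point $x\in T$ with $s(x)<s(z)/8$. We claim that with probability at least $\rho/4$, all of the following hold.
\begin{enumerate}[label=(E\arabic*)]
\item $x^*\in T$. This has probability at least $\rho/2$.

\item $s(z)>0$. This fails with probability less than $\delta$, since no point could be proposed.

\item $\nu\{x:s(x)>2s(z)\}\le3\rho$. The points after $z$ have mass less than $\rho$. The points $x\preceq z$ with $s(x)>2s(z)$ have expected mass at most $\delta$. So this fails with probability at most $\delta/(2\rho)$.

\item The exceptional classes have total mass at most $\rho/100$. To see this, let $C$ be a class of positive mass that meets $T$, and let $z_C$ be the first point of $C\cap T$. If $C$ is exceptional and $s$ respects $(z,z_C)$, then some $x\in C$ with $x\succeq z_C$ has $s(x)<s(z_C)/4$. By Lemma~\ref{lem:ladder} applied to $z_C$, the class $C$ is exceptional with probability at most
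\[
\delta+O(Q\delta\log^2k)=\rho^4+O(c\rho^2)\le\rho^2/1000,
\]
for a small enough constant $c$. By Markov's inequality, (E4) fails with probability at most $\rho/10$.
\end{enumerate}
The claim follows, since $\rho/2-\rho^4-\rho^3/2-\rho/10\ge\rho/4$.

Now go through the points of $T\cap X$ in the order $\unlhd$ found in step (c). Take the longest prefix whose classes have total $\nu$-mass at most $\rho/100$, and let $L$ be the set of these classes. The list $L$ is a function of $\Pi$.

Suppose that (E1)--(E4) hold. By (E3) and the choice of $v$, some point at or after $v$ in the order of step (a) has slack at most $2s(z)$. Thus $s(v)\le6s(z)$. After step (b) we have $x^*\in X$ and $\smax(X)\le30k^4s(z)$. So by \eqref{eq:sort} and (E2), every point $x\unlhd x^*$ in the order of step (c) satisfies
\[
s(x)\le30k^{-2}s(z)<s(z)/8 .
\]
All classes met up to and including $x^*$ are therefore exceptional. By (E4), $\cA(x^*)\in L$.

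So $p:=\Pr[\cA(x^*)\in L]\ge\rho/4$. For a sample $\tilde x\sim\nu$ independent of $\Pi$, we have $q:=\Pr[\cA(\tilde x)\in L]\le\rho/100$. The data processing inequality gives
\[
I(\cA(x^*);\Pi)\ge p\log\frac pq+(1-p)\log\frac{1-p}{1-q}\ge p\log\frac{p}{eq}\ge\frac\rho4\log\frac{25}e\ge\frac\rho2 .\qedhere
\]
\end{proof}

\subsection{Query Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a prior on $\cS$. We first count the work done while the run is live. Consider the two potentials $H_\mu(h(s))$ and $\Phi(\nu)$, and set both to zero when the run stops being live. They are nonnegative, and initially at most $O(n\log n)$ and $k/Q$. An iteration conditions on its transcript and on whether the run is still live. Conditioning does not increase entropy, and Observation~\ref{obs:concave} says the same of $\Phi$. So neither potential increases in expectation in any iteration.
\begin{itemize}
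\item Each proposal is optimal with probability at least $\delta$. So the expected number of proposals is at most $1/\delta$.
\item Each comparison of a balanced pair lowers $H_\mu(h(s))$ by at least $\delta/2$ in expectation, by Lemma~\ref{lem:order}. So the expected number of these is $\tO(k/\delta)$.
\item By Lemma~\ref{lem:phase}, the expected number of phases is at most $2k/(Q\rho)=\tO(\delta k/\rho^3)$. By Lemma~\ref{lem:descent} and \eqref{eq:codim}, a phase costs $\tO(k)$ expected comparisons, plus $\tO(\rho k)$ for each unit by which it lowers $\rk(X)$. The set $X$ only shrinks, so its rank drops by less than $k$ over the whole run.
\end{itemize}
The expected number of comparisons and proposals made while the run is live is therefore at most
\[
M=\tO\big(k/\delta+\delta k^2/\rho^3+\rho k^2\big)=\tO(n^{9/5}),
\]
where $M$ does not depend on the prior.

The point $x^*$ can leave $X$ only by trimming. A trimming step that lowers the rank by $\Delta$ loses $x^*$ with probability less than $\Delta/(10k)$. These drops sum to less than $k$, so the run stops being live in this way with probability at most $1/10$.

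Stop the algorithm after $10M$ comparisons and proposals, and output the lightest proposed point (or any point, if none was proposed). This takes at most $20M$ comparisons in all. By Markov's inequality, the run is still live at the cutoff with probability at most $1/10$. So the output is optimal with probability at least $4/5$.

We have shown that for every prior on $\cS$, some deterministic decision tree of depth $20M$ succeeds with probability at least $4/5$. The set $\cS$ and the set of such trees are both finite. By the minimax theorem~\cite{Yao77}, some distribution over these trees succeeds with probability at least $4/5$ on every $s\in\cS$. By Lemma~\ref{lem:round}, it does so for every real weight vector. Finally, run it $\lceil\log(1/\gamma)\rceil$ times independently and return the lightest output.
\end{proof}

\bigskip
\noindent{\bf\LARGE Appendix}
\appendix

\section{Omitted Proofs from Section~\ref{sec:slack}}
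\label{app:slack}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
For each $u\in\{0,\pm1\}^n$, impose the constraint $\ip{w,u}\ge1$, $\ip{w,u}=0$ or $\ip{w,u}\le-1$, according to the sign of $\ip{w^*,u}$. This polyhedron contains a positive multiple of $w^*$. It contains no line, because the unit vectors are among the $u$. So it has a vertex, which solves a nonsingular $n\times n$ system with all data in $\{0,\pm1\}$. Multiply the vertex by the absolute value of the determinant. By Cramer's rule, the result is an integer vector with entries in $[-n!,n!]$, and it has the same signs as $w^*$ on all $u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
Let $d\le n$ be the dimension of $\conv(\cP)$; the case $d=0$ is trivial. Project onto $d$ coordinates that are injective on the affine hull. We may then view $\conv(\cP)$ as a full-dimensional $0/1$ polytope in $\RR^d$, and slack functions as affine functions on it. Their values on $\cP$ are integers in $[0,B]$, where $B=(n+1)!$.

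\medskip\noindent\textbf{Counting chains of faces.}
Triangulate the polytope using only its vertices. Each $d$-simplex has volume at least $1/d!$, so there are at most $d!$ of them. The triangulation induces a triangulation of each face. Given a complete flag $G_0\subset\dots\subset G_d$ of faces, we can therefore choose simplices $\Delta_0\subset\dots\subset\Delta_d$ of the triangulation, where $\Delta_i\sse G_i$ has dimension $i$. The affine hull of $\Delta_i$ determines $G_i$. So there are at most $d!\,(d+1)!$ complete flags, and at most $2^d\,d!\,(d+1)!$ chains of nonempty proper faces.

\medskip\noindent\textbf{Decomposing a slack function.}
For each nonempty proper face $F$, fix a facet containing $F$ and $d$ affinely independent vertices of that facet. Let $g_F(x)$ be the determinant of these vertices together with $x$, in homogeneous coordinates, with the sign chosen to make it nonnegative on $\cP$. Then $g_F$ is a nonzero affine function that vanishes on $F$ and takes integer values in $[0,B]$ on $\cP$.

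Start from $s_0=s$. While $s_i$ is not identically zero, let $F_i$ be the face on which it vanishes, and put
\[
\alpha_i=\min\{s_i(x)/g_{F_i}(x):x\in\cP,\ g_{F_i}(x)>0\},\qquad s_{i+1}=s_i-\alpha_ig_{F_i}.
\]
Then $0<\alpha_i\le B$. The function $s_{i+1}$ is nonnegative on $\cP$, and its zero set strictly contains $F_i$. We obtain $s=\sum_i\alpha_ig_{F_i}$ for a chain $F_0\subset F_1\subset\cdots$ of at most $n$ faces.

\medskip\noindent\textbf{The label.}
The label $h(s)$ records this chain. For each $i$, it also records $\lfloor\log_{1+\eps_0/3}\alpha_i\rfloor$ if $\alpha_i\ge\eps_0/(3nB)$, and a blank otherwise. There are $(n/\eps_0)^{O(1)}$ choices for each coefficient, and hence $(n/\eps_0)^{O(n)}$ labels.

If $h(s)=h(s')$, then $s$ and $s'$ have the same zeros, and $s(x)\le(1+\eps_0/3)s'(x)+\eps_0/3$ on $\cP$. Since nonzero values of $s'$ are at least $1$, we get $s(x)\le(1+\eps_0)s'(x)$.
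\end{proof}

\section{Omitted Proofs from Section~\ref{sec:sort}}
\label{app:sort}

\begin{proof}[Proof of Lemma~\ref{lem:anchor}]
By counting subset sums, dissociated subsets of $\{-2,\dots,2\}^r$ have size at most some $\kappa=O(r\log(r+1))$. Let $m=8\kappa+4$.

Consider a sample $y_1,\dots,y_m$, sorted by slack with ties broken lexicographically, and let $g_j=\lambda(y_{j+1})-\lambda(y_j)$. Say that $x$ is \emph{anchored at $y_i$} if there are disjoint sets $J_1,J_2\sse\{1,\dots,i-1\}$ such that $\lambda(x)-\lambda(y_i)$ is both a signed sum of $(g_j)_{j\in J_1}$ and a signed sum of $(g_j)_{j\in J_2}$. Once the sample is sorted, this can be tested without queries.

Suppose $x$ is anchored at $y_i$, and $\theta$ is as in the statement. For $a=1,2$ we have
\[
|s(x)-s(y_i)|\le\sum_{j\in J_a}\big(s(y_{j+1})-s(y_j)\big)+2m\xi .
\]
The two sums add up to at most $s(y_i)-s(y_1)\le s(y_i)$. Hence
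\begin{equation}
\label{eq:anchor}
|s(x)-s(y_i)|\le s(y_i)/2+2m\xi .
\end{equation}

Next, for independent samples from any distribution on $Z$, a fresh point is anchored with probability at least $3/4$. To see this, sort $m+1$ samples and scan $g_1,\dots,g_m$ while building sets $J_1,J_2$. If $g_i$ is not a signed sum of the vectors indexed by $J_1$, add $i$ to $J_1$. Otherwise, if it is not a signed sum of those indexed by $J_2$, add $i$ to $J_2$. Both families stay dissociated, so at most $2\kappa$ indices are added. For every other $i$, the point $y_{i+1}$ is anchored at $y_i$ with respect to the remaining $m$ points. By symmetry, the fresh point fails to be anchored with probability at most $(2\kappa+1)/(m+1)\le1/4$.

The procedure works in rounds. Let $W$ be the set of points not yet anchored. While $\pi(W)>\gamma$, draw $m$ points from $\pi$ conditioned on $W$ and sort them. Keep the sample if it anchors at least half the mass of $W$, which happens with probability at least $1/2$. At most $\lceil\log(1/\gamma)\rceil$ samples are kept. Sort their union, and order the anchored points by the slacks of their anchors. This takes $\tO(r)$ expected comparisons. By \eqref{eq:anchor}, $x\unlhd y$ implies $s(x)\le3s(y)+8m\xi$.
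\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slice}]
We use two facts about a convex body $K\sse\RR^r$. First, every halfspace containing the centroid contains at least a $1/e$ fraction of its volume~\cite{Grunbaum60}. Second, if the range of a linear form on $K$ has length $\ell$, then its value at a uniform point of $K$ has density at most $r/\ell$. The second fact holds because $K$ contains the two cones joining any section to a maximizer and a minimizer of the form.

Start with $K=[-1,1]^r$, and process $i=1,\dots,t$ in order without resetting $K$. In stage $i$, let $\zeta$ denote the current centroid. Look for $x,y\in Z_i$ such that $u=\lambda(x)-\lambda(y)$ satisfies
\[
|\ip{\zeta,u}|\le\eta\qquad\text{and}\qquad\max_{\theta'\in K}|\ip{\theta',u}|>31r\eta .
\]
If there is such a pair, compare it, and name its points so that $s(x)\ge s(y)$. Replace $K$ by $K\cap\{\theta':\ip{\theta',u}\ge-2\eta\}$, and repeat. When there is no such pair, slice $Z_i$ according to $\lfloor\ip{\zeta,\lambda(x)}/\eta\rfloor$ and move to the next stage. This gives at most $2r/\eta+2$ slices.

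At each cut, the range of $\ip{\cdot,u}$ on $K$ has length at least $30r\eta$. The slab between the values $-2\eta$ and $\ip{\zeta,u}$ has width at most $3\eta$, so it contains at most $1/10$ of the volume. The cut therefore removes at least a fraction $1/e-1/10>1/4$ of the volume. The cube $[-\eta/r,\eta/r]^r$ is never cut, since $\|u\|_1\le2r$. So there are $O(r\log(r/\eta))$ cuts over all stages.

Now let $\tau$ and $\theta$ satisfy the hypothesis for $Z_i$. All pairs compared up to the end of stage $i$ lie in $Z_i$, and for these $s(x)\ge s(y)$ implies $\ip{\theta,u}\ge-2\eta$. So $\theta\in K$ at the end of stage $i$. Two points $x,y$ in the same slice have $|\ip{\zeta,u}|\le\eta$, and hence $|\ip{\theta,u}|\le31r\eta$. It follows that $|s(x)-s(y)|\le(31r+2)\eta\tau\le33r\eta\tau$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:priors}}
\label{app:cells}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
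Let $m=k^3$. Let $a_0$ and $a_m$ be the first and last points of $Z$ in $\preceq$. For $0<j<m$, let $a_j$ be the first point with $\pi\{x:x\preceq a_j\}\ge j/m$. The cells are the distinct singletons $\{a_j\}$ and the open intervals $E_j=\{x\in Z:a_{j-1}\prec x\prec a_j\}$. Each $E_j$ has mass at most $1/m$.

Fix a binary search tree of depth $O(\log k)$ on $\{0,\dots,m\}$. Call an index $j$ \emph{good} for $s$ if $s$ respects $(a_j,z)$, and also respects $(a_{\min\{i,j\}},a_{\max\{i,j\}})$ for every ancestor $i$ of $j$. Each index is good with probability $1-O(\delta\log k)$.

The lowest common ancestor of two good indices $j<j'$ lies in $[j,j']$, so $s(a_j)\le(1+\eps)^2s(a_{j'})$. Consider the sequence of values $s(a_j)$ at good indices. It lies in $[0,2s(z)]$, and it decreases by at most $6\eps s(z)$ in each step. Its total decrease is thus at most $6m\eps s(z)\le s(z)$, and its total increase is at most $3s(z)$. So there are at most $60k$ indices $j$ such that $j-1$ and $j$ are good and $s(a_j)-s(a_{j-1})>s(z)/(20k)$.

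Put a point $x\in E_j$ in $O_s$ if $j$ is one of these indices, or one of $j-1,j$ is not good, or $s$ fails to respect $(a_{j-1},x)$ or $(x,a_j)$. The points $a_j$ are never outliers. Then
\[
\EE_s\,\pi(O_s)\le60k/m+O(\delta\log k)+2\delta=O(\delta\log k).
\]
The slacks of the remaining points of $E_j$ lie between $s(a_{j-1})/(1+\eps)$ and $(1+\eps)s(a_j)$. This interval has length at most $s(z)/(20k)+4\eps s(z)\le s(z)/(10k)$.
\end{proof}

\end{document}
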